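\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,section]{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\otilde}{\widetilde O}
\newcommand{\wt}{\widetilde w}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Repairing the Heavy Edges:\\
A Static-to-Dynamic Reduction for Weighted Matching\\
with Near-Optimal Dependence on $\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a black-box reduction from fully dynamic $(1-\eps)$-approximate
maximum weight matching to the static problem. On graphs of arboricity
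$\alpha$, a static algorithm that spends time $\tau$ per edge yields amortized
update time $\alpha\tau/\eps$, up to polylogarithmic factors. The weights may
be arbitrary positive reals, and the factor $1/\eps$ is necessary.

For general graphs of polynomial aspect ratio, we obtain deterministic update
time $\otilde(\alpha\eps^{-2})$, and hence $\otilde(\Delta\eps^{-2})$ and
$\otilde(\sqrt m\,\eps^{-2})$. The previous bounds, due to Chen (2026), were
$\otilde(\alpha\eps^{-4})$, $\otilde(\Delta\eps^{-3})$ and
$\otilde(\sqrt m\,\eps^{-3})$. Up to amortization and factors polylogarithmic
in $1/\eps$, the new bounds equal the unweighted bounds of Gupta--Peng and
Peleg--Solomon. For bipartite graphs, we obtain expected update time
$\alpha\eps^{-1}\polylog n$, which is optimal up to the polylogarithmic factor
when the arboricity is bounded.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a simple graph with $n$ vertices, at most $m$ edges, and
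positive edge weights. We write $\mu_w(G)$ for the weight of a maximum weight
matching (MWM), and call a matching of weight at least $(1-\eps)\mu_w(G)$ a
$(1-\eps)$-MWM. The graph has \emph{aspect ratio} $R$ if its weights lie in
$[1,R]$, and $R=\infty$ stands for arbitrary positive weights. A fully dynamic
algorithm starts from the empty graph and must store a $(1-\eps)$-MWM
explicitly after every update. Its \emph{recourse} is the number of edges by
which this matching changes.\footnote{The notation $\otilde(\cdot)$ hides only
powers of $\log(1/\eps)$. Logarithms have base $2$ unless indicated, and
arithmetic on weights takes unit time.}

For unit weights, lazy rebuilding is a simple and effective method. A good
matching stays good for $\eps\mu$ updates, where $\mu$ is its size, and can
then be recomputed on a small subgraph. This gives update time
$O(\sqrt m\,\eps^{-2})$~\cite{GP13}, and $O(\alpha\eps^{-2})$ on graphs of
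arboricity $\alpha$~\cite{PS16}. One factor $1/\eps$ is the frequency of
rebuilding, and the other comes from the static algorithm.

With weights, a few heavy updates can spoil a matching that consists mostly of
light edges, so lazy rebuilding loses a factor $R$. The known remedy is to
reduce $R$ first. Gupta and Peng~\cite{GP13} reduce it to
$\eps^{-O(1/\eps)}$, Bernstein, Chen, Dudeja, Langley, Sidford and
Tu~\cite{BCDLST25} to about $\eps^{-2}$, and Chen~\cite{Chen26a} to
$O(\eps^{-1})$. Chen also shows that $\Omega(\eps^{-1})$ is necessary for his
form of composition, and his sparsifier for low arboricity costs another factor
$1/\eps$. Reductions to unweighted matching also lose polynomial factors in
$1/\eps$; the latest one for general graphs has overhead
$\otilde(\eps^{-4})$~\cite{Chen26b}.

Must weights cost a polynomial factor in $1/\eps$? We show that for lazy
rebuilding they do not. Fix a family $\mathcal G$ of graphs on at most $n$
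vertices that is closed under subgraphs and has arboricity at most a known
integer $\alpha$. A \emph{solver of cost $\tau$} computes a $(1-\rho)$-MWM of
any $k$-edge graph in $\mathcal G$, with any positive weights, in time
$k\cdot\tau(\rho)$. Here $\tau\ge1$ may depend on $n$. We allow an
\emph{update at $v$} to insert, delete or reweight any number of edges at one
vertex $v$. An edge update is a special case.

\begin{theorem}\label{thm:main}
Suppose that $\mathcal G$ has a solver of cost $\tau$. Let $0<\eps\le1/2$ and
$\Lambda=\log(\min\{n,R\}/\eps)$. A $(1-\eps)$-MWM of a fully dynamic graph in
$\mathcal G$ of aspect ratio $R\le\infty$ can be maintained explicitly in
amortized update time
\[
 O\!\left(\frac{\alpha\Lambda}{\eps}
 \bigl(\Lambda+\tau(\rho)\log\eps^{-1}\bigr)\right),
 \qquad \rho=\Theta(\eps/\log\eps^{-1}),
\]
plus $O(\Lambda)$ per changed edge. The amortized recourse is
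$O(\Lambda/\eps)$. The reduction is deterministic.
\end{theorem}

\paragraph{Local repair.}
Suppose that a matching was nearly optimal $T$ updates ago. For any threshold
$\theta$, we show that it suffices to reoptimize edges heavier than $\theta$,
charging a price $\theta$ for each vertex that newly receives such an edge.
The additional loss is $O(T\theta)$, however many light edges there are
(Lemma~\ref{lem:repair}). The proof cuts alternating paths at their first light
edge. We take this idea from the local exchange lemma of~\cite{Chen26a}. There,
the cuts are charged to heavy edges. Here they are charged to updates.

\paragraph{Sparse improvement.}
If the heavy edges have a vertex cover $C$, we would like to reoptimize them
while reading only about $\alpha|C|$ edges. The degree sparsifiers
of~\cite{Solomon18,Chen26a} keep $O(\alpha/\eps)$ edges per vertex. We instead
choose $O(\alpha|C|)$ edges that depend on the current solution and contain a
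third of the remaining gain. Then $O(\log\eps^{-1})$ rounds suffice
(Lemma~\ref{lem:sparse}). Geometric convergence of this kind was used for
$(2/3-\eps)$-approximate matching in~\cite{PS04}.

\paragraph{Repairs at every time scale.}
For each power $T$ of $4$, we perform a repair once every $T$ updates. Its
threshold is the weight of the $\Theta(T/\eps)$-th edge of a greedy matching.
Thus the repair involves $O(T/\eps)$ vertices, and the losses over all scales
sum to $O(\eps)\mu_w(G)$. One difficulty remains: the optimum may collapse
between two repairs, making the solver's earlier error too large. Each repair
therefore sets aside the endpoints of the $2T$ heaviest greedy edges and leaves
them to the more frequent repairs.

\paragraph{Applications and limitations.}
Section~\ref{sec:applications} derives the bounds in the abstract from known
static algorithms. Our result falls short of the central goal of the area,
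update time $\poly(\log n,\eps^{-1})$ on all graphs. It improves the dependence
on $\eps$, while the dependence on density remains that of~\cite{GP13,PS16}.
Those two unweighted bounds are also worst-case, whereas ours are amortized.
In non-bipartite graphs, a factor $1/\eps$ remains between our upper bound and
the lower bound. By Theorem~\ref{thm:main}, a near-linear static MWM algorithm
would remove it.

\section{Local Repair and Sparse Improvement}

An edge \emph{touches} a vertex set if it has an endpoint in that set. We write
$V(M)$ for the set of endpoints of an edge set $M$, and $F_{>\theta}$ for the
edges of a graph $F$ of weight greater than $\theta$. We use arboricity only
through the fact that any $k$ vertices span at most $\alpha k$ edges.

Let $M$ be a matching in $F$, let $\theta\ge0$, and put
$M^\theta=M\cap F_{>\theta}$. The \emph{repair instance} of $(F,M,\theta)$ is
the graph $J=F_{>2\theta}\cup M^\theta$ with weights
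\[
 \wt(uv)=w(uv)-p(u)-p(v),\qquad
 p(v)=\begin{cases}0&\text{if }v\in V(M^\theta),\\
 \theta&\text{otherwise.}\end{cases}
\]
These weights are positive on $J$. For a matching $A\subseteq J$, let
$M\triangleleft A$ consist of $A$ and the edges of $M\setminus M^\theta$ that
do not touch $V(A)$. Every discarded edge of $M\setminus M^\theta$ has weight
at most $\theta$ and contains a vertex of $V(A)\setminus V(M^\theta)$. Hence
\begin{equation}\label{eq:splice}
 w(M\triangleleft A)\ge\wt(A)+w(M\setminus M^\theta).
\end{equation}

\subsection{Local Repair}

For a vertex set $X$ and $\gamma\ge0$, call $M$ \emph{$(X,\gamma)$-optimal} in
$F$ if $w(N)\le w(M)+\gamma$ for every matching $N$ of $F$ such that no edge of
$N\setminus M$ touches $X$.

\begin{lemma}[Local Repair]\label{lem:repair}
Let $M$ be $(X,\gamma)$-optimal in $F$, and let $A$ be a $(1-\delta)$-MWM of
the repair instance of $(F,M,\theta)$. Then
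\[
 w(M\triangleleft A)\ge
 \mu_w(F)-\gamma-6|X|\theta-\delta\,\mu_w(F_{>\theta}).
\]
\end{lemma}

\begin{proof}
Let $N$ be an MWM of $F$. The graph with vertex set $V(F)$ and edge set
$(N\oplus M)\cap J$ is a disjoint union of alternating paths, possibly trivial,
and alternating cycles. Consider its at most $|X|$ components that meet $X$.
Let $Z$ be their vertex set, and let $N_Z\subseteq N$ and
$M_Z\subseteq M^\theta$ be their edges.

First undo the difference on $Z$. Delete from $N$ every edge of $N\setminus M$
that touches $Z$, and add $M_Z$. The result is a matching, and none of its
edges outside $M$ touches $X$. A deleted edge outside $N_Z$ is not in $J$. It
therefore has weight at most $2\theta$ and contains an end of one of the chosen
paths. There are at most $2|X|$ such edges. Since $M$ is $(X,\gamma)$-optimal,
\[
 w(N)-w(N_Z)-4|X|\theta+w(M_Z)\le w(M)+\gamma.
\]

Next apply the difference on $Z$ only. The set
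$K=(M^\theta\setminus M_Z)\cup N_Z$ is a matching in $J$, because an edge of
$M^\theta$ that meets an edge of $N_Z$ belongs to $M_Z$. Every vertex of
$V(K)\setminus V(M^\theta)$ is an end of a chosen path. Therefore
\[
 \wt(K)\ge w(M^\theta)-w(M_Z)+w(N_Z)-2|X|\theta.
\]
The two inequalities give
$\mu_{\wt}(J)+w(M\setminus M^\theta)\ge\mu_w(F)-\gamma-6|X|\theta$.
The lemma follows from~\eqref{eq:splice} and
$\mu_{\wt}(J)\le\mu_w(F_{>\theta})$.
\end{proof}

\subsection{Sparse Improvement}

A repair instance can have far more edges than we can afford to read. The next
lemma solves it in time proportional to a vertex cover. Its proof is the reason
for using the two thresholds $\theta$ and $2\theta$.

\begin{lemma}[Sparse Improvement]\label{lem:sparse}
Let $G\in\mathcal G$ be stored with adjacency lists sorted by nonincreasing
weight. Let $F=G-D$, and let $(J,\wt)$ be the repair instance of
$(F,M,\theta)$. Suppose that we are given $D$, $\theta$, $M^\theta$, and a
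vertex cover $C$ of $J$ with $V(M^\theta)\subseteq C\subseteq V(F)$. For
$0<\delta\le1/2$, we can compute a $(1-\delta)$-MWM of $(J,\wt)$ in time
\[
 O\bigl(\alpha(|C|+|D|)\,\tau(\delta/6)\log\delta^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
Start with $A=\emptyset$ and repeat the following round. Call a vertex
\emph{fresh} if it lies outside $C\cup D\cup V(A)$. Each $c\in C$ scans its
edges of weight greater than $2\theta$ in sorted order, and stops early once it
has seen $2\alpha+1$ fresh neighbors. Let $H\subseteq J$ consist of $A$,
$M^\theta$, and the scanned edges that do not touch $D$. Replace $A$ by a
$(1-\delta/6)$-MWM of $(H,\wt)$.

We have $|A|\le|C|$. Apart from at most $(2\alpha+1)|C|$ edges to fresh
vertices, every scanned edge lies inside $C\cup D\cup V(A)$. A round thus reads
$O(\alpha(|C|+|D|))$ edges and makes one solver call of that size.

Let $K$ be an MWM of $(J,\wt)$, and let $g=\wt(K)-\wt(A)$ at the start of a
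round. We claim that
\begin{equation}\label{eq:third}
 \mu_{\wt}(H)\ge\wt(A)+g/3.
\end{equation}
Given this, the next gap is at most $2g/3+\delta\,\wt(K)/6$. After
$\lceil\log_{3/2}(2/\delta)\rceil$ rounds the gap is at most $\delta\,\wt(K)$,
as required.

To prove~\eqref{eq:third}, consider an edge $e\in K\setminus H$. It has
$w(e)>2\theta$, and each of its endpoints $c\in C$ stopped before reaching it.
Such an endpoint has a set $L_c$ of $2\alpha+1$ fresh neighbors $x$ with
$cx\in H$ and
\[
 \wt(cx)\ge w(e)-p(c)-\theta.
\]
Remove $e$ from $K$. For each endpoint $c\in C$ of $e$, add an edge from $c$ to
a new \emph{virtual} vertex $c^*$, of weight $w(e)-p(c)-\theta$. If $e$ has one
endpoint in $C$, its other endpoint has price $\theta$, so the total weight is
unchanged. If both endpoints are in $C$, the total increases by
$w(e)-2\theta>0$. Doing this for every $e\in K\setminus H$ gives a matching
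$K'$ of weight at least $\wt(K)$.

The \emph{gain} of a component of $K'\oplus A$ is the weight of its $K'$-edges
minus that of its $A$-edges. Keep the components of positive gain. Their gains
sum to at least $g$. Fresh and virtual vertices are unmatched in $A$, so they
occur only as ends of paths.

Let $Y$ be the set of vertices $c$ for which $c^*$ ends a kept path. For each
$c\in Y$, remove the other end of that path from $L_c$, if it is there. At
least $2\alpha$ vertices remain in $L_c$. For every $Y'\subseteq Y$, the
arboricity bound gives
\[
 2\alpha|Y'|\le\alpha\Bigl(|Y'|+\Bigl|\bigcup_{c\in Y'}L_c\Bigr|\Bigr).
\]
By Hall's theorem, there are distinct representatives $x_c\in L_c$ for
$c\in Y$. Replace each $c^*$ by $x_c$. Each kept component is now an
alternating path or cycle in $H$, switching $A$ along it gives a matching, and
its gain has not decreased.

Two of these components can meet only at a fresh end. A fresh vertex lies on at
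most two of them, once as an original end and once as a representative. So each
component meets at most two others. We can therefore partition the components
into three classes, each pairwise vertex-disjoint. Switching $A$ along the
class of largest total gain proves~\eqref{eq:third}.
\end{proof}

\subsection{Tightness of the Overhead}

The following standard example shows that the factor $1/\eps$ in
Theorem~\ref{thm:main} is necessary. It uses only paths, for which $\alpha=1$
and the static problem can be solved exactly in linear time.

\begin{lemma}[Folklore]\label{lem:lower}
For $\eps\le1/4$ and $n\ge2/\eps$, explicitly maintaining a $(1-\eps)$-MWM
under edge updates requires amortized recourse $\Omega(1/\eps)$, even on a
unit-weight path.
\end{lemma}

\begin{proof}
Let $k=\lceil1/\eps\rceil-2$ and build the path $v_1\cdots v_{2k}$. Repeatedly
insert $v_0v_1$ and $v_{2k}v_{2k+1}$, and then delete them. The optimum is
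always less than $1/\eps$, so the maintained matching must be maximum. The
short path and the long path have unique perfect matchings, and these are
disjoint. Every four updates therefore change at least $k$ edges.
\end{proof}

\section{The Dynamic Reduction}

\subsection{Greedy Prefixes}

A \emph{greedy sequence} of $G$ is a maximal sequence $e_1,e_2,\dots$ in which
each $e_i$ is a heaviest edge disjoint from $e_1,\dots,e_{i-1}$. Put
$g_i=w(e_i)$, with $g_i=0$ after the sequence ends. Its \emph{$B$-prefix}
consists of its first $B$ edges, or of all its edges if there are fewer.

\begin{lemma}\label{lem:greedy}
Every greedy sequence has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The endpoints of the $B$-prefix cover $G_{>g_B}$.
\item If $D$ is the set of endpoints of the $a$-prefix and $a\le B$, then
$\mu_w((G-D)_{>g_B})\le2\sum_{a<i\le B}g_i$.
\item Let $h_1,h_2,\dots$ be the weights of a greedy sequence after at most $T$
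further updates. Then $g_i\le h_{\lceil i/4\rceil}$ for all $i\ge2T$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge $f$ with $w(f)>g_B$ must meet an edge of the $B$-prefix, which
proves~(i). The first $e_i$ that it meets satisfies $g_i\ge w(f)$, and $i>a$ if
$f$ does not touch $D$. Each $e_i$ meets at most two edges of any matching,
which proves~(ii).

For (iii), assume $g_i>0$. At least $i-T\ge i/2$ of the edges $e_1,\dots,e_i$
are unaffected by the updates. Fewer than $i/4$ edges cannot meet all of them.
One of them is therefore still available when the new sequence chooses its
$\lceil i/4\rceil$-th edge.
\end{proof}

We store each adjacency list as a threaded balanced search tree on its distinct
weights, with a list of edges at each node. If $R\le n$, we first round all
weights down to powers of $1+\eps$. This leaves $O(1+\eps^{-1}\log R)$ distinct
weights, and its loss is absorbed by halving $\eps$. If $R>n$, each tree has at
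most $n$ keys. In both cases, changing an edge takes time $O(\Lambda)$. So does
an operation on a priority queue of at most $n$ edges stored in the same way.

\begin{lemma}\label{lem:prefix}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Given a vertex cover $S$ of $G$, a greedy sequence can be computed in
time $O(\alpha\Lambda|S|)$.
\item Let $B\ge2T$. Given a greedy $4B$-prefix of the graph at most $4T$
updates ago, and the set $Q$ of vertices updated since, a greedy $B$-prefix of
$G$ can be computed in time $O(\alpha\Lambda B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe how to run the greedy rule on the edges touching a set $S$.
Keep the heaviest unexamined edge of each vertex of $S$ in a priority queue,
and repeatedly extract the heaviest entry. If its owner is already matched,
discard it. Otherwise, if its other endpoint is matched, replace it by the
owner's next edge. Otherwise select it. If $k$ edges are selected, all
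extracted edges lie within $S$ and the $2k$ matched vertices. The time is
therefore $O(\alpha\Lambda(|S|+k))$. Since $k\le|S|$, this proves~(i).

For (ii), let $S$ consist of $Q$ and the endpoints of the old prefix, and stop
after $B$ selections. If the old prefix has fewer than $4B$ edges, then $S$
covers $G$ and we are done. Otherwise let $\theta'$ be its last weight. Every
edge that does not touch $S$ has weight at most $\theta'$. At least
$4B-4T\ge2B$ edges of the old prefix are unaffected by the updates. While fewer
than $B$ edges have been selected, one of those is available, touches $S$, and
has weight at least $\theta'$. Thus each selected edge is a heaviest available
edge of the whole graph.
\end{proof}

\subsection{Repairs at Every Time Scale}

Let $b$ be the least power of $4$ that is at least $2080/\eps$, and set
\[
 \delta=\frac{\eps}{8\log b+4},\qquad T_\ell=4^\ell,\qquad B_\ell=bT_\ell.
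\]
The algorithm works in phases. A phase begins by computing a complete greedy
sequence. Let $s$ be its length, let $L\ge0$ be the least integer with $B_L>s$,
and put $\ell_0=\max\{0,L-\lceil\log_4R\rceil\}$. For $R=\infty$ this means
$\ell_0=0$. The phase lasts $T_L$ updates and uses the $O(\Lambda)$ levels
$\ell_0,\dots,L$.

Level $\ell$ is rebuilt every $T_\ell$ updates. It stores a greedy
$B_\ell$-prefix, a set $D_\ell$ of postponed vertices, and a matching $M_\ell$.
We set $M_{L+1}=\emptyset$.

\begin{algorithm}[ht]
\caption{Multiscale Repair}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Rebuild}{$\ell$}
 \State $Q\gets$ the vertices updated since level $\ell+1$ was built
 ($Q\gets\emptyset$ if $\ell=L$)
 \State Obtain a greedy $B_\ell$-prefix of $G$, and set $\theta\gets g_{B_\ell}$
 \State $D_\ell\gets$ the endpoints of its $2T_\ell$-prefix
 ($D_\ell\gets\emptyset$ if $\ell=\ell_0$)
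 \State $M\gets$ the edges of $M_{\ell+1}$ that do not touch $Q\cup D_\ell$
 \State $A\gets$ a $(1-\delta)$-MWM of the repair instance of $(G-D_\ell,M,\theta)$
 \State $M_\ell\gets M\triangleleft A$
\EndProcedure
\Procedure{Update}{$v$}\Comment{the $t$-th update of the phase}
 \State Apply the update to $G$, and remove the output edge at $v$, if any
 \State $j\gets$ the largest integer such that $T_j$ divides $t$
 \If{$j=L$}
  \State Start a new phase, rebuild its levels from top to bottom, and output
  its $M_{\ell_0}$
 \ElsIf{$j\ge\ell_0$}
  \State Call \Call{Rebuild}{$\ell$} for $\ell=j,j-1,\dots,\ell_0$, and output
  $M_{\ell_0}$
 \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:main}, the prefix at level $L$ is the complete greedy
sequence, so $\theta=0$ there. Each lower level computes its prefix from that
of the level above by Lemma~\ref{lem:prefix}(ii). The matching $A$ is computed
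by Lemma~\ref{lem:sparse}. Its cover $C$ consists of $V(M^\theta)$ and the
endpoints of the prefix that lie outside $D_\ell$. By
Lemma~\ref{lem:greedy}(i), this is a cover, and we can find $M^\theta$ by
inspecting the mates of the endpoints of the prefix. Hence $|C|=O(B_\ell)$.

The matchings are not copied between levels. We keep one array of mates and a
stack of the changes made to it. Rebuilding level $\ell$ turns $M_{\ell+1}$
into $M_\ell$ by $O(B_\ell)$ changes. Before rebuilding levels
$j,\dots,\ell_0$, we undo changes until the array again holds $M_{j+1}$. At the
end of a phase we undo all changes. A restored matching may contain edges that
have since been deleted or reweighted. All such edges touch $Q$ and are removed
before the update finishes.

\subsection{Analysis}

Fix a time just after an update. Let $G_\ell$ be the graph when level $\ell$
was last built, let $g^\ell_i$ be the greedy weights used then, and let
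$\theta_\ell=g^\ell_{B_\ell}$. By construction, $M_\ell$ is a matching in
$G_\ell-D_\ell$. Define its error, using the weights of $G_\ell$, by
\[
 \gamma_\ell=\mu_w(G_\ell-D_\ell)-w(M_\ell),
\]
and put $\gamma_{L+1}=0$. Rebuilding a level also rebuilds all lower levels,
so $M_\ell$ was built from the present $M_{\ell+1}$.

\paragraph{Approximation ratio.}
We first bound the error added by one level.

\begin{lemma}\label{lem:level}
For $\ell_0\le\ell\le L$,
\[
 \gamma_\ell\le\gamma_{\ell+1}+192\,T_\ell\theta_\ell
 +\delta\,\mu_w\bigl((G_\ell-D_\ell)_{>\theta_\ell}\bigr).
\]
\end{lemma}

\begin{proof}
For $\ell=L$, the threshold is zero, the repair instance is $G_L-D_L$ itself,
and the claim is immediate. Let $\ell<L$, and let $Q$ and $M$ be as in the call
that built level $\ell$. Let $X$ consist of $D_{\ell+1}$, the vertices of
$Q\cup D_\ell$, and their mates in $M_{\ell+1}$. Then
\[
 |X|\le16T_\ell+2(4T_\ell+4T_\ell)=32T_\ell.
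\]
By Lemma~\ref{lem:repair}, it suffices to show that $M$ is
$(X,\gamma_{\ell+1})$-optimal in $G_\ell-D_\ell$.

Let $N$ be a matching in that graph such that no edge of $N\setminus M$ touches
$X$. No edge of $N$ touches $Q\cup D_{\ell+1}$, so $N$ lies in
$G_{\ell+1}-D_{\ell+1}$ with the same weights. The endpoints of
$M_{\ell+1}\setminus M$ lie in $X$ and are unmatched in $M$, so they are
unmatched in $N$. Thus $N\cup(M_{\ell+1}\setminus M)$ is a matching in
$G_{\ell+1}-D_{\ell+1}$. Its weight there is at most
$w(M_{\ell+1})+\gamma_{\ell+1}$, which gives $w(N)\le w(M)+\gamma_{\ell+1}$.
\end{proof}

These errors arose at different times. We compare all of them with one greedy
sequence of the current graph.

\begin{lemma}\label{lem:approx}
After every update, the output is a $(1-\eps)$-MWM.
\end{lemma}

\begin{proof}
Let $\mu=\mu_w(G)$, and let $h_i$ be the weights of a greedy sequence of the
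current graph $G$. Put $H_i=h_{\lceil i/4\rceil}$. This sequence is
nonincreasing, and $\sum_iH_i\le4\mu$. Fewer than $T_\ell$ updates separate
$G_\ell$ from $G$, so Lemma~\ref{lem:greedy}(iii) gives $g^\ell_i\le H_i$ for
$2T_\ell\le i\le B_\ell$.

The intervals $(B_\ell/4,B_\ell]$ are disjoint, and
$\theta_\ell\le H_{B_\ell}$. Therefore
\begin{equation}\label{eq:cuts}
 \sum_\ell T_\ell\theta_\ell
 \le\frac4{3b}\sum_\ell\ \sum_{B_\ell/4<i\le B_\ell}H_i
 \le\frac{16\mu}{3b}.
\end{equation}
Each index $i$ belongs to $(2T_\ell,B_\ell]$ for at most $\log_4b$ levels. By
Lemma~\ref{lem:greedy}(ii),
\begin{equation}\label{eq:solver}
 \sum_{\ell>\ell_0}\mu_w\bigl((G_\ell-D_\ell)_{>\theta_\ell}\bigr)
 \le2\sum_{\ell>\ell_0}\ \sum_{2T_\ell<i\le B_\ell}H_i
 \le4\mu\log b.
\end{equation}

It remains to treat level $\ell_0$, where $D_{\ell_0}=\emptyset$. If
$\ell_0=0$, this level was just rebuilt, so $G_0=G$ and the output is $M_0$.
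Suppose that $\ell_0>0$. Then $R$ is finite and $L\ge1$. The minimality of $L$
gives $T_L\le4s/b$. At least $s-T_L\ge s/2$ edges of the phase's initial greedy
sequence are still present, so $\mu\ge s/2$. Consequently,
\[
 T_{\ell_0}R\le T_L\le8\mu/b.
\]
Each update since the last rebuild changed the optimum by at most $R$ and
removed at most one output edge. In both cases, then,
$\mu_w(G_{\ell_0})\le2\mu$, and the output has weight at least
$\mu-\gamma_{\ell_0}-16\mu/b$.

Summing Lemma~\ref{lem:level} over the levels and using~\eqref{eq:cuts}
and~\eqref{eq:solver}, the total loss is at most
\[
 \left(\frac{1024+16}{b}+\delta(4\log b+2)\right)\mu\le\eps\mu.\qedhere
\]
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:approx} gives correctness. Put
$\kappa=\alpha(\Lambda+\tau(\delta/6)\log\delta^{-1})$. By
Lemmas~\ref{lem:sparse} and~\ref{lem:prefix}(ii), rebuilding level $\ell$ takes
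time $O(\kappa B_\ell)$ and makes $O(B_\ell)$ changes, each of which is undone
at most once. Within a phase this happens once per $T_\ell$ updates. Each of
the $O(\Lambda)$ levels thus contributes amortized time $O(\kappa b)$ and
amortized recourse $O(b)$.

Now consider the end of a phase with top level $L$. The endpoints of its
initial greedy sequence and the $T_L$ updated vertices form a vertex cover of
size at most $3B_L$. Lemma~\ref{lem:prefix}(i) computes the next greedy
sequence in time $O(\alpha\Lambda B_L)$. That sequence has at most $3B_L$
edges, so the next top level $L'$ satisfies $B_{L'}\le12B_L$. Building all
levels of the new phase takes time $O(\kappa B_L)$ and makes $O(B_L)$ changes.
We charge this to the $T_L$ updates of the completed phase. The first phase
starts from the empty graph. Since $b=O(1/\eps)$ and
$\delta=\Theta(\eps/\log\eps^{-1})$, the stated bounds follow.
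\end{proof}

\section{Applications}\label{sec:applications}

The table compares amortized times per edge update for aspect ratio $\poly(n)$.

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Setting & Prior result~\cite{Chen26a} & Our result\\
\midrule
General, arboricity $\alpha$ & $\otilde(\alpha\eps^{-4})$ & $\otilde(\alpha\eps^{-2})$\\
General, degree $\Delta$ & $\otilde(\Delta\eps^{-3})$ & $\otilde(\Delta\eps^{-2})$\\
General, at most $m$ edges & $\otilde(\sqrt m\,\eps^{-3})$ & $\otilde(\sqrt m\,\eps^{-2})$\\
Bipartite, arboricity $\alpha$ & $\otilde(\alpha\eps^{-4})$ & $\alpha\eps^{-1}\polylog n$ (expected)\\
\bottomrule
\end{tabular}
\end{center}

For general graphs we use two known results. The second serves only to remove
the factors of $\log n$.

\begin{lemma}[\cite{DP14}]\label{lem:dp}
A $(1-\rho)$-MWM of a general graph with $k$ edges can be computed
deterministically in time $O(k\rho^{-1}\log\rho^{-1})$.
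\end{lemma}

\begin{lemma}[{\cite[Theorem~5.9]{BCDLST25}}, in the form used in~\cite{Chen26a}]
\label{lem:outer}
Fix a subgraph-closed family. Suppose that a $(1-\Theta(\eps))$-MWM can be
maintained explicitly under edge updates, for aspect ratio $\Theta(\eps^{-5})$,
with amortized update time $U$ and amortized recourse $\sigma$. Then a
$(1-\eps)$-MWM can be maintained explicitly for aspect ratio $\poly(n)$ with
amortized update time $O(U+\sigma/\eps)$. Determinism is preserved.
\end{lemma}

\begin{corollary}\label{cor:general}
On general graphs of arboricity $\alpha$, a $(1-\eps)$-MWM can be maintained
explicitly and deterministically in amortized time $\otilde(\alpha\eps^{-2})$
per edge update if the aspect ratio is $\poly(n)$. For arbitrary positive
weights, the time is $\otilde(\alpha\eps^{-2}\log n+\alpha\eps^{-1}\log^2n)$.
Both bounds also hold with $\Delta$ or $\sqrt m$ in place of $\alpha$.
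\end{corollary}

\begin{proof}
Lemma~\ref{lem:dp} gives $\tau(\rho)=\otilde(\eps^{-1})$ in
Theorem~\ref{thm:main}. Taking $R=\infty$ gives the second bound. Taking
$R=\Theta(\eps^{-5})$ gives $\Lambda=O(\log\eps^{-1})$, and hence
$U=\otilde(\alpha\eps^{-2})$ and $\sigma=\otilde(\eps^{-1})$.
Lemma~\ref{lem:outer} then gives the first bound. Finally, the arboricity is at
most $\Delta$ and is $O(\sqrt m)$.
\end{proof}

For bipartite graphs we use exact minimum-cost flow. On a network with $k$
arcs, unit capacities, and integer costs of magnitude at most $W$, it can be
computed deterministically in time $k^{1+o(1)}\log(2W)$~\cite{BCK23}. A recent
preprint gives expected time $k\log^{O(1)}(kW)$~\cite{Flow26}.

\begin{corollary}\label{cor:bipartite}
Let $\eps\ge1/\poly(n)$. On bipartite graphs of arboricity $\alpha$ with
arbitrary positive weights, a $(1-\eps)$-MWM can be maintained explicitly and
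deterministically in amortized time $\alpha\eps^{-1}n^{o(1)}$ per edge update.
With the algorithm of~\cite{Flow26}, the expected amortized time is
$\alpha\eps^{-1}\polylog n$.
\end{corollary}

\begin{proof}
Given a $k$-edge bipartite graph with largest weight $w_{\max}$, round all
weights down to multiples of $\rho w_{\max}/k$. Every matching loses at most
$\rho w_{\max}$, which is at most a $\rho$ fraction of the optimum. After
scaling, the weights are integers at most $k/\rho=\poly(n)$, and one
minimum-cost flow computation finds an MWM for them. This gives solvers of cost
$n^{o(1)}$ and of expected cost $\polylog n$, respectively. Apply
Theorem~\ref{thm:main}.
\end{proof}

By Lemma~\ref{lem:lower}, the second bound is optimal up to a factor
$\polylog n$ whenever $\alpha\le\polylog n$ and $2/n\le\eps\le1/4$.

\end{document}
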